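\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\e}{\epsilon}
\newcommand{\U}{\mathcal{U}}

\title{Quantitative Iteration Theories without Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mardare, Panangaden and Plotkin showed that their fixed-point extension of
quantitative equational logic is a quantitative Conway theory and iteration
theory. We give a simpler proof. Say that a map $F$ locates a point $m$ if
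$d(u,m)$ is bounded by a constant multiple of $d(u,Fu)$ for all $u$. A
contraction locates at most one point, and dinaturality, the diagonal property
and amalgamation each follow from this by a single estimate. No sequence of
iterates is formed and no convergence theorem is needed. The same idea gives the
equivalence with metric coinduction. We also show that completeness for complete
metric models needs an extra hypothesis, and prove it under one.
\end{abstract}

\section{Introduction}

Quantitative equational logic~\cite{MPP16} reasons with equations $s=_\e t$,
which bound the distance between $s$ and $t$ by $\e$. In~\cite{MPP21}, Mardare,
Panangaden and Plotkin added fixed points to it. Each operation carries a
\emph{Banach pattern} recording its sensitivity to its arguments, and
$\mu x.F(x)$ may be formed when the pattern gives $F$ a contraction factor
$a<1$. The only new axiom is
\[
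u=_\e F(u)\ \vdash\ u=_{\e/(1-a)}\mu x.F(x).
\]
Their main result is that the resulting theory is an iteration theory
\cite{BE93,SP00}, in the sense that it proves \emph{dinaturality}, the
\emph{diagonal property} and \emph{amalgamation} for contractive operations
\cite[Theorems 6.2, 6.3 and 6.5]{MPP21}. They first develop Banach's theorem and
a calculus of limits inside the logic, and then treat each law by its own
argument.

We use the axiom itself as the description of $\mu x.F(x)$. It bounds the
distance from any $u$ to this term by a multiple of the displacement $d(u,Fu)$.
A contraction has arbitrarily small displacements, so only one point can satisfy
such a bound, \emph{whatever the multiple}. This freedom in the constant makes
the proof short: in each law the axiom gives the bound for one side, and a crude
estimate gives it for the other.

Sections~\ref{sec:notation} and~\ref{sec:logic} recall the definitions. The
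whole proof is in Sections~\ref{sec:locate} and~\ref{sec:main}. It quotes no
earlier result, allows parameters throughout, and includes the fact, used
without a separate proof in~\cite{MPP21}, that terms containing $\mu$ obey their
Banach patterns. Sections~\ref{sec:coind} and~\ref{sec:sem} are supplements on
coinduction and completeness. Related work is discussed at the end.

\section{Notation}\label{sec:notation}

Pseudometrics take finite values, and $s\approx t$ means $d(s,t)=0$. A
\emph{contraction} is a self-map that is $a$-Lipschitz for some $a<1$. Deleting
the $i$-th entry of a tuple $\ol s$ gives $\ol s\setminus i$, and replacing it by
$u$ gives $\ol s[u/i]$.

\subsection{Banach patterns}

A \emph{Banach pattern} of arity $n$ is a finite nonempty set $\theta$ of tuples
$\ol\alpha\in[0,1]^n$ with $\sum_k\alpha_k\leq1$. We write
$\theta\triangleright i$ if $\alpha_i<1$ for all $\ol\alpha\in\theta$. For
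patterns $\zeta_1,\dots,\zeta_n$ of a common arity, and for
$\theta\triangleright i$, respectively, put
\[
\theta\circ\ang{\zeta_1,\dots,\zeta_n}
 =\Big\{\sum_j\alpha_j\ol\beta^j\ \Big|\ \ol\alpha\in\theta,\ \ol\beta^j\in\zeta_j\Big\},
\qquad
\mu i.\theta=\Big\{\frac{\ol\alpha\setminus i}{1-\alpha_i}\ \Big|\ \ol\alpha\in\theta\Big\}.
\]
Both are again Banach patterns. A \emph{Banach signature} $\Omega$ gives each
function symbol an arity and a pattern, written $f:n:\theta$.

\section{Quantitative Fixed-Point Judgements}\label{sec:logic}

In this section we recall the logic of~\cite{MPP21} and read its axioms as
inequalities.

\begin{definition}[Operations and terms]\label{def:op}
The \emph{operations} over $\Omega$ are generated as follows.
\begin{enumerate}
\item The $k$-th of the $n$-ary projections is an operation, whose pattern
consists of the $k$-th unit vector.
\item Each $f:n:\theta\in\Omega$ is an operation.
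\item Operations $f:n:\theta$ and $g_j:p:\zeta_j$, for $j\leq n$, have a
composite $f\circ\ang{g_1,\dots,g_n}$ of arity $p$ and pattern
$\theta\circ\ang{\zeta_1,\dots,\zeta_n}$.
\item An operation $f:n:\theta$ with $\theta\triangleright i$ yields a new
function symbol $\mu i.f$, of arity $n-1$ and pattern $\mu i.\theta$.
\end{enumerate}
Let $T$ be the set of terms built from countably many variables by the symbols
in clauses 2 and~4. Every $n$-ary operation acts as a map $T^n\to T$.
\end{definition}

Arguments are permuted or identified by composing with projections.

A \emph{judgement} is an expression $\Gamma\vdash s=_\e t$, where $\e\geq0$ and
$\Gamma$ is a countable set of quantitative equations. A \emph{theory} is a set
of judgements that contains
\[
\begin{array}{ll@{\qquad}ll}
\textbf{(Refl)}&\vdash t=_0t,&
\textbf{(Triang)}&s=_\e t,\ t=_\delta u\vdash s=_{\e+\delta}u,\\[2pt]
\textbf{(Symm)}&s=_\e t\vdash t=_\e s,&
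\textbf{(Max)}&s=_\e t\vdash s=_{\e+\delta}t,
\end{array}
\]
and the judgements stating that function symbols are nonexpansive. It must also
be closed under the usual rules of assumption, substitution (Subst) and cut
(Cut), and under (Cont): from $\Gamma\vdash s=_\delta t$ for all $\delta>\e$,
infer $\Gamma\vdash s=_\e t$.

\begin{definition}[Banach theory and fixed-point extension]
A \emph{Banach theory} $\U$ is a theory over the $\Omega$-terms that contains
$\vdash x=_1y$ and, for each $f:n:\theta\in\Omega$,
\[
\textbf{(Banach)}\quad
\{x_k=_{\e_k}y_k\mid k\leq n\}\vdash f(\ol x)=_\delta f(\ol y),
\qquad\delta=\max_{\ol\alpha\in\theta}\sum_k\alpha_k\e_k.
\]
Its \emph{fixed-point extension} $\U^\mu$ is the least theory over $T$ that
contains $\U$ and, for each operation $f:n:\theta$ with $\theta\triangleright i$,
\[
\textbf{(Approx)}\quad
u=_\e f(\ol s[u/i])\vdash u=_{\e/(1-a)}(\mu i.f)(\ol s\setminus i),
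\qquad a=\max_{\ol\alpha\in\theta}\alpha_i.
\]
\end{definition}

Fix an arbitrary Banach theory $\U$. From now on, derivability refers to
$\U^\mu$. Define the \emph{provable distance} on $T$ by
\[
d(s,t)=\inf\{\e\mid\ \vdash s=_\e t\}.
\]
It is at most $1$, and it is a pseudometric by (Refl), (Symm) and (Triang). By
(Max) and (Cont),
\[
\vdash s=_\e t\quad\text{iff}\quad d(s,t)\leq\e .
\]
Thus an inequality about $d$ is a statement of derivability.

\textbf{Notation.} Single out some arguments of an operation $f:n:\theta$, and
fill the others with fixed terms, the \emph{parameters}. We call the resulting
map $F:T^p\to T$ a \emph{term map}. Its \emph{weight} is
$\max_{\ol\alpha\in\theta}\sum_k\alpha_k\leq1$, where $k$ runs over the arguments
singled out. If $F(u)=f(\ol s[u/i])$ has weight less than $1$, then $\mu x.F(x)$
denotes $(\mu i.f)(\ol s\setminus i)$. Expressions such as $F(G(x))$, $F(x,x)$
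and $\mu x.F(x,y)$ are term maps via the corresponding operations, with the
parameters carried along.

By (Subst) and (Cut), the axioms (Approx) and (Banach) give
\begin{align}
d\big(u,\mu x.F(x)\big)&\leq\frac{d(u,Fu)}{1-a}
 &&\text{for $F:T\to T$ of weight $a<1$,}\tag{A}\label{A}\\
d\big(f(\ol s),f(\ol t)\big)&\leq\max_{\ol\alpha\in\theta}\sum_k\alpha_k\,d(s_k,t_k)
 &&\text{for $f:n:\theta\in\Omega$.}\tag{B}\label{B}
\end{align}

\section{Located Points}\label{sec:locate}

In this section we obtain the one proof principle that we need. We begin in an
arbitrary pseudometric space, which need not be complete.

\begin{definition}
A self-map $F$ \emph{locates} a point $m$ if there is a constant $C\geq0$ such
that $d(u,m)\leq C\,d(u,Fu)$ for all $u$.
\end{definition}

\begin{lemma}\label{lem:locate}
\leavevmode\\
(1). If a contraction $F$ locates both $m$ and $m'$, then $m\approx m'$.\\
(2). If $F,G$ are nonexpansive and $GF$ locates $m$, then $FG$ locates $Fm$.
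\end{lemma}

\begin{proof}
(1). Let $F$ be $a$-Lipschitz with $a<1$, and let $r=\inf_u d(u,Fu)$. For every
$u$ we have $r\leq d(Fu,FFu)\leq a\,d(u,Fu)$. So $r\leq ar$, that is, $r=0$. But
$d(m,m')\leq(C+C')\,d(u,Fu)$ for every $u$.

(2). Since $d(FGu,Fm)\leq d(Gu,m)$,
\[
d(u,Fm)\leq d(u,FGu)+C\,d(Gu,GFGu)\leq(1+C)\,d(u,FGu).\qedhere
\]
\end{proof}

We return to $(T,d)$. By \eqref{A}, a term map $F$ of weight less than $1$
locates $\mu x.F(x)$. To use Lemma~\ref{lem:locate} we must check that weights
are Lipschitz constants.

\begin{lemma}\label{lem:pattern}
Inequality \eqref{B} holds for every operation. In particular, a term map of
weight $a$ is $a$-Lipschitz for the maximum distance on tuples.
\end{lemma}

\begin{proof}
We use induction on Definition~\ref{def:op}. Projections and symbols of $\Omega$
satisfy \eqref{B}. For a composite, insert the bounds for the $g_j$ into the
bound for $f$.

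For $\mu i.f$, put $m=(\mu i.f)(\ol s\setminus i)$ and
$m'=(\mu i.f)(\ol t\setminus i)$. By induction, $F(u)=f(\ol s[u/i])$ is a
contraction. It locates $m$, so it locates $Fm$ by Lemma~\ref{lem:locate}(2) with
$G$ the identity. Hence $m\approx f(\ol s[m/i])$ by Lemma~\ref{lem:locate}(1),
and likewise $m'\approx f(\ol t[m'/i])$. Now \eqref{B} for $f$ gives some
$\ol\alpha\in\theta$ with
\[
d(m,m')\leq\alpha_i\,d(m,m')+\sum_{k\neq i}\alpha_k\,d(s_k,t_k).
\]
Solving for $d(m,m')$ gives \eqref{B} for $\mu i.f$.
\end{proof}

Together, \eqref{A} and Lemmas~\ref{lem:locate}(1) and~\ref{lem:pattern} give our
principle.

\begin{corollary}\label{cor:principle}
If a term map $F:T\to T$ of weight less than $1$ locates $t$, then
$\vdash t=_0\mu x.F(x)$.
\end{corollary}

In particular, up to $=_0$ the term $\mu x.F(x)$ depends only on the map $F$, and
not on the operation presenting it. So it does not matter whether parameters are
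substituted before or after $\mu$ is applied. This is the parameter identity.

\section{Quantitative Fixed-Point Theories}\label{sec:main}

In this section we prove the three laws. Each is an application of
Corollary~\ref{cor:principle}.

\subsection{Quantitative Conway theories}

\begin{theorem}[Quantitative dinaturality]\label{thm:dinat}
Let $F,G:T\to T$ be term maps whose weights satisfy $ab<1$. Then
\[
\vdash\mu y.F(G(y))=_0F\big(\mu x.G(F(x))\big).
\]
\end{theorem}

\begin{proof}
Both composites have weight $ab$. By \eqref{A}, $GF$ locates $\mu x.G(F(x))$. By
Lemma~\ref{lem:locate}(2), $FG$ locates the right-hand side.
\end{proof}

Taking $G$ to be the identity gives the fixed-point equation
$\vdash\mu x.F(x)=_0F(\mu x.F(x))$.

\begin{theorem}[Quantitative diagonal property]\label{thm:diag}
Let $F:T^2\to T$ be a term map of weight less than $1$. Then
\[
\vdash\mu x.F(x,x)=_0\mu y.\mu x.F(x,y).
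\]
\end{theorem}

\begin{proof}
Let $x,y$ occupy positions $i,j$, so that $\alpha_i+\alpha_j<1$ for all
$\ol\alpha$ in the pattern. The inner and outer fixed points on the right have
weights $a=\max\alpha_i<1$ and $b=\max\alpha_j/(1-\alpha_i)<1$. Using \eqref{A}
once for each,
\[
d\big(u,\mu y.\mu x.F(x,y)\big)
\leq\frac{d\big(u,\mu x.F(x,u)\big)}{1-b}
\leq\frac{d\big(u,F(u,u)\big)}{(1-a)(1-b)}.
\]
So the map $u\mapsto F(u,u)$, which has the same weight as $F$, locates the
right-hand side.
\end{proof}

\subsection{Quantitative iteration theories}

\begin{theorem}[Quantitative amalgamation]\label{thm:amalg}
Let $F_1,\dots,F_n:T^n\to T$ and $G:T\to T$ be term maps of weight at most $a<1$,
and let $x$ be a variable not occurring in their parameters. Suppose that
$s_1,\dots,s_n\in T$ and that, for all $k$,
\[
\vdash F_k(x,\dots,x)=_0G(x)\qquad\text{and}\qquad\vdash s_k=_0F_k(s_1,\dots,s_n).
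\]
Then $\vdash s_k=_0\mu x.G(x)$ for all $k$.
\end{theorem}

\begin{proof}
Given $u$, put $D=\max_k d(u,s_k)$. By (Subst), $Gu\approx F_k(u,\dots,u)$, so
\[
d(u,s_k)\leq d(u,Gu)+d\big(F_k(u,\dots,u),F_k(s_1,\dots,s_n)\big)\leq d(u,Gu)+aD.
\]
Hence $D\leq d(u,Gu)/(1-a)$, and $G$ locates every $s_k$.
\end{proof}

These three theorems contain Theorems 6.2, 6.3 and 6.5 of~\cite{MPP21}. The
hypotheses there are, in turn, that both composites are contractive in the
recursion variable; that $\alpha_i+\alpha_j<1$ throughout the pattern; and that
all tuples in the patterns of the $F_k$ and $G$ have one and the same sum, less
than $1$. So the fixed-point extension of every Banach theory is a Conway theory
and an iteration theory in the sense of that paper.

\section{The metric coinduction principle}\label{sec:coind}

Kozen's principle~\cite{Koz07,KR09} places the fixed point of a contraction in
every nonempty closed invariant set. Its equivalence with (Approx) is the subject
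of~\cite[Section 7]{MPP21}. The following form applies both to $(T,d)$ and to any
model.

\begin{proposition}
Let $F$ be an $a$-Lipschitz self-map of a pseudometric space, with $a<1$. For a
point $m$, the following are equivalent.\\
(1). $d(u,m)\leq d(u,Fu)/(1-a)$ for all $u$.\\
(2). $F$ locates $m$.\\
(3). $m$ lies in every nonempty closed set $P$ with $F(P)\subseteq P$.
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $P$ be as in (3). The argument for
Lemma~\ref{lem:locate}(1), run inside $P$, gives $\inf_{u\in P}d(u,Fu)=0$. So $m$
is at distance $0$ from $P$, and $m\in P$.

Assume (3), and put $R=d(u,Fu)/(1-a)$. If $d(u,v)\leq R$, then
$d(u,Fv)\leq d(u,Fu)+aR=R$. So the closed ball of radius $R$ about $u$ is
invariant, and it contains $m$.
\end{proof}

\section{Semantics of Fixed-Point Judgements}\label{sec:sem}

A \emph{model} of $\U$ is a nonempty metric space with an interpretation of
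$\Omega$ that satisfies $\U$. A \emph{$\mu$-model} also interprets the symbols
$\mu i.f$, in such a way that \eqref{A} holds. The proof of
Lemma~\ref{lem:pattern} uses only \eqref{A} and \eqref{B}. So in a $\mu$-model
all operations obey their patterns, and $\mu$ denotes the unique fixed point.
Conversely, a fixed point $m$ of an $a$-Lipschitz map $F$ satisfies
$d(u,m)\leq d(u,Fu)+a\,d(u,m)$, which is \eqref{A}. By Banach's theorem and
induction on operations, every complete model is therefore a $\mu$-model in
exactly one way.

Theorem 5.9 of~\cite{MPP21} states that $\U^\mu$ consists of the judgements valid
in all complete models. This needs an additional hypothesis.

\begin{example}
Let $\Omega$ consist of constants $c_1,c_2,\dots$, and let $\U$ be the Banach
theory generated by
\[
\vdash c_k=_{|1/k-1/l|}c_l\quad(k,l\geq1),\qquad
\{x=_{1/k}c_k\mid k\geq1\}\vdash y=_0z.
\]
In a complete model, the limit of the Cauchy sequence $(c_k)$ satisfies the
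hypotheses on $x$. So $\vdash y=_0z$ is valid in every complete model.

The space $\{1/k\mid k\geq1\}\subseteq\mathbb R$, with $c_k=1/k$, is also a
model, since none of its points satisfies those hypotheses. It is even a
$\mu$-model. By induction, each operation denotes either a projection, with the
corresponding unit vector as pattern, or a constant, with pattern zero. If
$\theta\triangleright i$, the operation thus ignores its $i$-th argument, and we
interpret $\mu i.f$ by dropping that argument. By the soundness part of
Theorem~\ref{thm:complete} below, $\vdash y=_0z$ is not in $\U^\mu$.
\end{example}

\begin{theorem}[Completeness]\label{thm:complete}
A judgement belongs to $\U^\mu$ iff it is valid in all $\mu$-models of $\U$. If
the Cauchy completion of every model of $\U$ is again a model, this holds iff it
is valid in all complete models.
\end{theorem}

\begin{proof}
The judgements valid in a $\mu$-model form a theory containing $\U$ and (Approx).
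This gives soundness.

Conversely, fix $\Gamma$ and put
$d_\Gamma(s,t)=\inf\{\e\mid\Gamma\vdash s=_\e t\}$. As before, the infimum is
attained, and $d_\Gamma$ is a pseudometric satisfying \eqref{A} and \eqref{B}. By
the proof of Lemma~\ref{lem:pattern}, all operations are nonexpansive, so they
descend to the metric quotient of $(T,d_\Gamma)$. This quotient satisfies $\U$ by
(Subst) and (Cut), so it is a $\mu$-model. Under the assignment sending each
variable to its class, exactly the equations derivable from $\Gamma$ hold, and
these include $\Gamma$. This proves the first claim.

For the second, extend all operations to the completion of the quotient.
Inequality \eqref{A} persists by continuity, $\U$ holds by hypothesis, and the
distances between terms are unchanged.
\end{proof}

The hypothesis holds, for instance, when $\U$ is generated as a Banach theory by
judgements without hypotheses, because these and \eqref{B} pass to the completion
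by continuity.

\section{Conclusions and related work}

The logic and the three laws are due to Mardare, Panangaden and
Plotkin~\cite{MPP21}. Their proof uses a lemma on limits, a four-part Banach
theorem, a parametric fixed-point theorem, and two further lemmas on interleaved
and nested iterations. Amalgamation is derived from the diagonal property and is
sketched for two equations. Here Lemma~\ref{lem:locate} takes the place of all
these preliminaries, the three laws are proved independently of one another, and
amalgamation is proved for every $n$.

The closest earlier method derives the laws from the uniqueness of solutions. It
goes back to Elgot's iterative theories~\cite{Elg75,BE93}. Guarded versions are
given by Milius and Litak~\cite[Theorem 3.4]{ML17} and by Goncharov et
al.~\cite{GSRP19}, and Zhang~\cite{Zha26} uses it for contractive feedback. We
borrow its plan of showing that both sides of a law share a characterizing
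property. In this logic, however, $\mu x.F(x)$ is not given as a solution. That
method therefore needs a preliminary existence theorem, which~\cite{MPP21}
obtains from the convergence of iterates. Our characterizing property is the
axiom itself, so that stage disappears. The fixed-point equation, used only in
Lemma~\ref{lem:pattern}, is a special case of the estimate for dinaturality, and
the diagonal property takes two uses of the axiom with no unfolding.

The analytic ingredients are classical. Boyd and Wong~\cite{BW68} proved Banach's
theorem from points of small displacement, and \eqref{A} is a case of the
inequality on which Palais~\cite{Pal07} based his proof. The last step of
Lemma~\ref{lem:pattern} is the usual estimate for the dependence of a fixed point
on parameters; compare~\cite{BM25}. The invariant-ball argument of
Section~\ref{sec:coind} appears in~\cite{KR09}. The term model of
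Section~\ref{sec:sem} follows~\cite{MPP16}, and it is known that Cauchy
completion need not preserve conditional equations~\cite{BMPP24}. Our
contribution is to use the displacement bound, with its constant left free, as
the sole principle behind the iteration laws.

\end{document}
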